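\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{formula}[thm]{Formula}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uu}{\underline{u}}

\title{Rota's unimodality conjecture holds only up to rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kung's $\bar\gamma$-frame expansion writes the number $W_k$ of rank-$k$ flats of a matroid as an average of the corresponding numbers for formal perfect matroid designs. By relaxing hyperplanes, which moves a very small weight from one of these designs to another, we construct matroids of rank $6$ with $W_3>W_4<W_5$. It follows that Rota's unimodality conjecture is true in rank $r$ if and only if $r\le 5$; the smallest rank in which a counterexample had been exhibited was $82$. More precisely, a rank-$r$ matroid with $W_{k-1}>W_k<W_{k+1}$ exists if and only if $k+2\le r\le 2k-2$. Mason's inequality $W_k^2\ge W_{k-1}W_{k+1}$ fails, by an arbitrarily large factor, whenever $4\le k\le r-2$. Only the case $k=3$ is left undecided.
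\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A small table shows what happens in this paper. Write $W_k$ for the number of flats of rank $k$ in a matroid. Each row below describes a family of rank-$6$ matroids, one for each large prime $p$, and an entry $e$ means that $W_k$ has order of magnitude $p^e$.
\[
\begin{array}{l|ccccccc}
 & W_0 & W_1 & W_2 & W_3 & W_4 & W_5 & W_6\\ \hline
\PG(5,p) & 0 & 5 & 8 & 9 & 8 & 5 & 0\\
M_0 & 0 & 2.75 & 5.5 & 8.25 & 8 & 5 & 0\\
M & 0 & 2.75 & 5.5 & 8.25 & 8 & 8.25 & 0
\end{array}
\]
The first row is the familiar one for a projective geometry. The second belongs to a restriction $M_0$ of that geometry, which is still large enough to have more planes than rank-$4$ flats. The points of $M_0$ are chosen so that many hyperplanes contain only $p+1$ of them, in general position. Such a hyperplane can be broken into $\binom{p+1}{5}$ small ones without disturbing any flat of lower rank. Doing this gives the third row, which goes up, down, and up again.

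Such a matroid can be described in terms of Kung's frame \cite{Kung}. According to the frame, the numbers $W_k$ are averages over flags, and a class of flags too rare to matter at one rank may dominate at the next. The verification of our example is elementary counting.

\vskip 0.1in
\begin{center} *** \end{center}
\vskip 0.1in

Our aim is to determine the ranks in which Rota's unimodality conjecture is true. The answer is $r\le 5$. We also find all the positions at which the sequence $W_0,\ldots,W_r$ can have a strict local minimum (Theorem \ref{dips}). Finally, we show that Mason's log-concavity inequality fails at every index $k$ with $4\le k\le r-2$ (Theorem \ref{mason}). We do not settle Mason's inequality at $k=3$.

Section \ref{Conjectures} recalls the two conjectures and what is known about them. In Section \ref{PMD}, we express the numbers $W_k$ in the frame, and in Section \ref{Exchange}, we describe an operation that trades one frame element for another. The rank-$6$ matroids are constructed in Section \ref{Six}. Sections \ref{Higher} and \ref{Logconcavity} carry the result to higher ranks, and Section \ref{Three} discusses the remaining case.

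\section{The conjectures of Rota and Mason}\label{Conjectures}

All matroids are finite and have no loops, and our terminology follows \cite{Oxley}. The \emph{Whitney numbers} of a rank-$r$ matroid $M$ are the numbers $W_k=W_k(M)$, $0\le k\le r$. We say that $M$ has a \emph{dip at $k$} if
\[
W_{k-1}>W_k<W_{k+1}.
\]
Rota \cite{Rota} conjectured that the Whitney numbers are always unimodal. Mason \cite{Mason} conjectured, more strongly, that
\begin{equation}\label{LC}
W_k^2\ge W_{k-1}W_{k+1}\qquad (1\le k\le r-1).
\end{equation}

Both conjectures were disproved in 2026. Larson \cite{Larson} found a graphic matroid of rank $76$ for which \eqref{LC} fails at $k=74$. Divoux, Larson, Lowen and Wang \cite{DLLW} (see also \cite{DLW}) lowered this to $k=73$ in rank $75$. They also showed that the Whitney numbers can have arbitrarily many peaks. The smallest non-unimodal example they give has rank $82$ and $4957$ elements. All these examples are built from theta graphs with long paths, and this is why their ranks are large. We know of no published counterexample of smaller rank or with a smaller index $k$.

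In the other direction, \eqref{LC} holds for $k=1$ and $k=r-1$, because a line is the join of two points and a coline is the meet of two hyperplanes. The case $k=2$ is the points-lines-planes conjecture. After partial results by Stonesifer \cite{Stonesifer} and Seymour \cite{Seymour}, it was proved by Dong, Liu and Mao \cite{DLM}, who showed that $W_2^2\ge\frac32W_1W_3$ for every matroid of rank at least $3$.

The main constraint on the shape of the sequence is the top-heavy theorem of Braden, Huh, Matherne, Proudfoot and Wang \cite[Theorem 1.1]{BHMPW}.

\begin{thm}\label{topheavy}
If $M$ has rank $r$ and $i\le j\le r-i$, then $W_i\le W_j$.
\end{thm}

\begin{cor}\label{necessary}
If a rank-$r$ matroid has a dip at $k$, then $k+2\le r\le 2k-2$. Every matroid of rank at most $5$ has unimodal Whitney numbers.
\end{cor}

\begin{proof}
Suppose that $i<j<l$ and $W_i>W_j<W_l$. Since $W_l>1$, we have $l\le r-1$. By Theorem \ref{topheavy}, $i+j\ge r+1$. Taking $(i,j,l)=(k-1,k,k+1)$ gives the first statement. A sequence that is not unimodal has some such triple $(i,j,l)$. Then $r+1\le i+j\le (r-3)+(r-2)$, and so $r\ge 6$.
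\end{proof}

We shall show that both parts of this corollary are sharp.

\section{Whitney numbers and the perfect matroid design analogy}\label{PMD}

Let $M$ be a rank-$r$ matroid on $n$ elements. A \emph{flag} is a maximal chain of flats $\emptyset=F_0\subset F_1\subset\cdots\subset F_r$. We put $\xi_i=|F_i|$ and $a_i=\xi_i-\xi_{i-1}$, and we call $\ua=(a_1,\ldots,a_r)$ the \emph{composition} of the flag. The numbers $\nu(M;\ua)$ of flags with composition $\ua$ are the catenary data of Bonin and Kung \cite{Catdata}.

\begin{dfn}\label{parameters}
For a composition $\ua$ of $n$ with partial sums $0=\xi_0<\xi_1<\cdots<\xi_r=n$, let
\[
\nu(\ua)=\prod_{i=1}^r\frac{n-\xi_{i-1}}{a_i},\qquad
w_k(\ua)=\prod_{i=0}^{k-1}\frac{n-\xi_i}{\xi_k-\xi_i}.
\]
The \emph{weight} of $\ua$ in $M$ is $\pi_M(\ua)=\nu(M;\ua)/\nu(\ua)$.
\end{dfn}

A matroid in which every flag has composition $\ua$ is a \emph{perfect matroid design}. It has $\nu(\ua)$ flags and $w_k(\ua)$ flats of rank $k$. Kung's point of view is that every composition can be treated as such a design, whether or not the design exists. He shows that the Tutte polynomial of $M$ is the average, with weights $\pi_M(\ua)$, of the rescaled frame elements $\nu(\ua)\bar\gamma(\ua;x,y)$. The same is true of the Whitney numbers. The following formula is contained in \cite[Sections 8 and 9]{Kung}, where $w_k(\ua)$ appears as $\nu(\ua)f_k(\ua)$. We include a short proof.

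\begin{formula}\label{average}
$\displaystyle\quad \sum_{\ua}\pi_M(\ua)=1\quad$ and $\displaystyle\quad W_k(M)=\sum_{\ua}\pi_M(\ua)\,w_k(\ua)$.
\end{formula}

\begin{proof}
Build a random flag by taking $F_i$ to be the closure of $F_{i-1}$ and a uniformly random element outside $F_{i-1}$. A given flag with composition $\ua$ occurs with probability $1/\nu(\ua)$. This proves the first equation.

Now fix a rank-$k$ flat $F$ and a maximal chain $F_0\subset\cdots\subset F_k=F$. The random flag starts with this chain with probability $\prod_{i=1}^k a_i/(n-\xi_{i-1})$. The value of $w_k$ is determined by $n$ and the chain. Multiplying the probability by this value gives $\prod_{i=1}^k a_i/(\xi_k-\xi_{i-1})$, which is the probability of the chain as a flag of $M|F$. Summing over the chains that end at $F$ gives $1$, and summing over $F$ gives the second equation.
\end{proof}

Consider the \emph{uniform composition} $\uu=(1,\ldots,1,n-r+1)$. For $k<r$ we have $w_k(\uu)=\binom nk$, and these numbers grow by a factor of about $n/k$ at each step. A suitably small weight on $\uu$ therefore contributes a great deal to $W_{r-1}$ and very little to the earlier Whitney numbers. In these terms, our construction starts with a rank-$6$ matroid in which $W_3>W_4$ and gives $\uu$ a little more weight. The difficulty is that not every assignment of weights comes from a matroid.

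\section{Exchanging frame elements}\label{Exchange}

A hyperplane $H$ of a rank-$r$ matroid $M$ is \emph{stressed} if all its $(r-1)$-subsets are independent, that is, if $M|H$ is uniform. We call these subsets the \emph{pieces} of $H$. The next lemma is the relaxation of Ferroni, Nasr and Vecchi \cite{FNV}, applied to several hyperplanes at once and stated in terms of flats. Breaking flats of a finite geometry to raise a Whitney number is also a known device in rank $3$; see \cite{GN}.

\begin{lemma}\label{relax}
Let $M$ be a matroid of rank $r\ge3$ on $E$, and let $\mathcal S$ be a set of stressed hyperplanes. Remove the members of $\mathcal S$ from the list of flats of $M$, and insert all their pieces. The result is the list of flats of a rank-$r$ matroid $M'$ on $E$. The matroids $M$ and $M'$ have the same flats of each rank $k\le r-2$, and the pieces are hyperplanes of $M'$.
\end{lemma}

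\begin{proof}
Let $\mathcal F$ be the new list. It contains $E$. We must check that $\mathcal F$ is closed under intersection. We must also check that, for each $F\in\mathcal F$, the sets $F'\setminus F$ partition $E\setminus F$ as $F'$ ranges over the members of $\mathcal F$ that cover $F$.

If $H\in\mathcal S$, then every subset of $H$ with at most $r-2$ elements is a flat of $M$ of rank at most $r-2$. So the intersection of a piece with any set lies in $\mathcal F$. The intersection of two flats of $M$ that are not in $\mathcal S$ is a flat. It is not in $\mathcal S$, because a hyperplane is not the intersection of two flats different from itself.

Now let $F\in\mathcal F$ with $F\ne E$. There are three cases.
\begin{itemize}
\item Suppose that $F$ is a piece, or a hyperplane of $M$ not in $\mathcal S$. Then $E$ is the only member of $\mathcal F$ that properly contains $F$.
\item Suppose that $F$ is a flat of rank $r-2$. If $F\subset H\in\mathcal S$, then $|F|=r-2$, and the pieces of $H$ containing $F$ are the sets $F\cup\{e\}$ with $e\in H\setminus F$. So the partition of $E\setminus F$ given by $M$ changes only in that each such block $H\setminus F$ is split into singletons.
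\item Suppose that $F$ is a flat of rank at most $r-3$. A piece containing $F$ properly contains a flat of the form $F\cup\{e\}$, and so it does not cover $F$. Hence $F$ has the same covers as in $M$.
\end{itemize}
The statements about ranks follow from this description of the covers.
\end{proof}

In terms of the frame, relaxation moves weight from one composition to another. For $r-1\le h<n$, let $\ua_h=(1,\ldots,1,h-r+2,n-h)$, a composition with $r$ parts.

\begin{formula}\label{trade}
In Lemma \ref{relax}, each $H\in\mathcal S$ with $|H|=h$ transfers the weight $\binom{h}{r-1}\big/\binom{n}{r-1}$ from $\ua_h$ to $\uu$. Consequently, $W_k(M')=W_k(M)$ for $k\ne r-1$, and
\[
W_{r-1}(M')=W_{r-1}(M)+\sum_{H\in\mathcal S}\left(\binom{|H|}{r-1}-1\right).
\]
\end{formula}

\begin{proof}
Write $(h)_j=h(h-1)\cdots(h-j+1)$. In $M$, there are $(h)_{r-2}$ flags through $H$. Each has composition $\ua_h$ and probability $(h-r+2)/(n)_{r-1}$. In $M'$, these are replaced by $(h)_{r-1}$ flags through the pieces of $H$. Each of these has composition $\uu$ and probability $1/(n)_{r-1}$. Both classes of flags have total probability $(h)_{r-1}/(n)_{r-1}$, and no other flags change.

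Now $w_k(\ua_h)=w_k(\uu)$ for $k\ne r-1$, while $w_{r-1}(\uu)=\binom n{r-1}$ and $w_{r-1}(\ua_h)=\binom n{r-1}\big/\binom h{r-1}$. The result follows from Formula \ref{average}.
\end{proof}

For example, the binary affine cube $\mathrm{AG}(3,2)$ is a design with composition $(1,1,2,4)$ and $14$ planes. Relaxing one plane moves the weight $\frac1{14}$ to $(1,1,1,5)$. The new matroid has $\frac{13}{14}\cdot14+\frac1{14}\cdot56=17$ planes.

\section{A matroid of rank six}\label{Six}

By Formula \ref{trade}, it suffices to find a rank-$6$ matroid in which $W_3>W_4$ and the stressed hyperplanes have more than $W_4$ pieces altogether. We shall find one inside $\PG(5,p)$. One set of points will supply the planes, and another will supply the stressed hyperplanes.

Throughout this section, $p>275$ is a prime and $J$ is an integer with $1\le J\le p$. We represent elements of $\F_p$ by the integers $0,1,\ldots,p-1$. Points of $\PG(5,p)$ are written $[x,y]$ with $x,y\in\F_p^3$, and $e_1,e_2,e_3$ is the standard basis of $\F_p^3$.

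\begin{dfn}\label{construction}
For $z\in\PG(2,p)$, let $v(z)=[z_1^2,z_2^2,z_3^2,\;z_1z_2,z_1z_3,z_2z_3]$. Put
\begin{align*}
G&=\{y\in\F_p^3:\ y_1<p/4,\ \ y_2<p/(4J)\},\\
A&=\{[e_i,y]:\ 1\le i\le3,\ \ y\in G\},\\
V&=\{v(z):\ z\in\PG(2,p)\}.
\end{align*}
The matroid $M_0$ is the restriction of $\PG(5,p)$ to $E=A\cup V$.
\end{dfn}

The set $V$ is the Veronese surface. The set $G$ is a lopsided grid, of the kind used by Elekes in incidence geometry \cite{Elekes}. Since $|G|=\lceil p/4\rceil\,\lceil p/(4J)\rceil\,p$, we have
\begin{equation}\label{sizes}
\frac{p^3}{16J}\le|G|\le\frac{5p^3}{8J},\qquad n=|E|\le 3|G|+p^2+p+1\le\frac{4p^3}{J}.
\end{equation}

\begin{lemma}\label{planes}
For $k=1,2,3$, we have $W_k(M_0)\ge|G|^k$.
\end{lemma}

\begin{proof}
Choose $y^1,\ldots,y^k\in G$. The vectors $(e_i,y^i)$, $1\le i\le k$, are independent. For each $i\le k$, their span contains exactly one vector whose first half is $e_i$. So the span determines $y^1,\ldots,y^k$, and different choices give different rank-$k$ flats.
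\end{proof}

Under the injection $v$, linear forms on $\F_p^6$ correspond to quadratic forms on $\F_p^3$. No non-zero quadratic form vanishes everywhere, so $V$ spans and $M_0$ has rank $6$. We need two classical properties of $V$.

\begin{lemma}\label{veronese}
Let $Z$ be a set of at most five points of $\PG(2,p)$, no three of them collinear. Then $v(Z)$ is independent. If $|Z|=4$, then the span of $v(Z)$ meets $V$ only in $v(Z)$.
\end{lemma}

\begin{proof}
Given $z\in Z$, we can cover the other points of $Z$ by two lines that miss $z$. The product of the equations of these lines is a quadratic form that vanishes on $Z\setminus\{z\}$ but not at $z$. This proves independence.

If $Z=\{z^1,z^2,z^3,z^4\}$, then the line pairs $z^1z^2\cup z^3z^4$ and $z^1z^3\cup z^2z^4$ meet exactly in $Z$. They give two linear forms that vanish on $v(Z)$ and have no other common zero in $V$.
\end{proof}

The next lemma is the heart of the construction. The grid is narrow enough that many hyperplanes miss $A$ completely.

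\begin{lemma}\label{stressed}
Let $d=(p-1)/2$. Then $M_0$ has a set $\mathcal S$ of stressed hyperplanes, each with $p+1$ elements, such that
\[
Jd^2(d-1)\le|\mathcal S|\le Jd^3.
\]
\end{lemma}

\begin{proof}
For integers $1\le c_1,c_2,c_3\le d$ and $0\le b<J$, let $\Pi(c,b)$ be the hyperplane of $\PG(5,p)$ with equation
\[
c_1x_1+c_2x_2+c_3x_3+y_1+by_2=0.
\]
These $Jd^3$ hyperplanes are distinct, since the coefficient of $y_1$ is $1$ and $J\le p$.

At a point $[e_i,y]$ of $A$, the left-hand side is the integer $c_i+y_1+by_2$. This integer is at least $1$ and less than $p/2+p/4+p/4=p$. Hence $\Pi(c,b)$ contains no point of $A$.

The intersection $\Pi(c,b)\cap V$ is the image under $v$ of the conic
\[
c_1z_1^2+c_2z_2^2+c_3z_3^2+z_1z_2+bz_1z_3=0.
\]
This conic is non-singular unless
\[
\det\begin{pmatrix}2c_1&1&b\\1&2c_2&0\\b&0&2c_3\end{pmatrix}=8c_1c_2c_3-2c_3-2b^2c_2
\]
is zero in $\F_p$. For given $c_2,c_3$ and $b$, this excludes at most one value of $c_1$. So at least $Jd^2(d-1)$ of the conics are non-singular.

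A non-singular conic in $\PG(2,p)$ has $p+1$ points, no three of them collinear \cite{Hirschfeld}. In that case, by Lemma \ref{veronese}, the flat $\Pi(c,b)\cap E$ has $p+1$ elements and every five of them are independent. It is therefore a stressed hyperplane of $M_0$. It spans $\Pi(c,b)$, so different pairs $(c,b)$ give different hyperplanes of $M_0$. Let $\mathcal S$ be the set of hyperplanes obtained in this way.
\end{proof}

Let $M(p,J)$ be the simple rank-$6$ matroid obtained from $M_0$ by relaxing all the hyperplanes in $\mathcal S$.

\begin{formula}\label{estimates}
The Whitney numbers of $M(p,J)$ satisfy
\begin{align*}
\left(\frac{p^3}{16J}\right)^{k}\le\ &W_k\le\left(\frac{4p^3}{J}\right)^{k}\qquad(k=1,2,3),\\
\frac{p^8}{25}\le\ &W_4<2p^8,\\
\frac{Jp^8}{1000}\le\ &W_5\le Jp^8.
\end{align*}
\end{formula}

\begin{proof}
By Formula \ref{trade}, we may compute $W_1,\ldots,W_4$ in $M_0$. The first line follows from Lemma \ref{planes}, the inequalities \eqref{sizes}, and the trivial bound $W_k\le n^k$.

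Distinct rank-$4$ flats of $M_0$ span distinct $4$-dimensional subspaces of $\F_p^6$. Hence
\[
W_4\le\frac{(p^6-1)(p^5-1)}{(p^2-1)(p-1)}<2p^8.
\]
By Lemma \ref{veronese}, $W_4$ is at least the number of $4$-subsets of $\PG(2,p)$ with no three points collinear. This number is $p^2(p^3-1)(p^3-p)/24$, which is at least $p^8/25$.

Finally, $|\mathcal S|\le W_5(M_0)<2p^5$. By Formula \ref{trade} and Lemma \ref{stressed},
\[
Jd^2(d-1)\binom{p+1}5\le W_5\le 2p^5+Jd^3\binom{p+1}5 .
\]
The right-hand side is at most $Jp^8$. The left-hand side equals
\[
\frac{J\,(p+1)\,p\,(p-1)^3(p-2)(p-3)^2}{960}\ge\frac{Jp^8}{960}\left(1-\frac{11}p\right)\ge\frac{Jp^8}{1000}.\qedhere
\]
\end{proof}

The parameter $J$ trades planes for hyperplanes. The two are in balance when $J$ is about $p^{1/4}$.

\begin{thm}\label{six}
If $J=\lfloor p^{1/4}\rfloor$, then the rank-$6$ matroid $M(p,J)$ satisfies
\[
\min(W_3,W_5)>2^{-13}p^{1/4}\,W_4.
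\]
In particular, $W_3>W_4<W_5$ for every prime $p>2^{52}$.
\end{thm}

\begin{proof}
We have $p^{1/4}/2\le J\le p^{1/4}$. By Formula \ref{estimates}, $W_3\ge p^{33/4}/4096$, $W_5\ge p^{33/4}/2000$ and $W_4<2p^8$.
\end{proof}

This choice of $J$ gives the table in the introduction. (The matroid $M_0$ has at least $p^5-p^2$ hyperplanes, one for each non-singular conic.) The total weight transferred to $\uu$ has order only $p^{-11/2}$.

\section{Dips and peaks in higher rank}\label{Higher}

Let $W(M;t)=\sum_kW_k(M)t^k$. This polynomial is multiplicative over direct sums. Truncating a matroid to rank $r$ leaves $W_0,\ldots,W_{r-1}$ unchanged. To move a dip to the right, we add long lines.

\begin{lemma}\label{shift}
Fix a matroid $M$ and an integer $s\ge0$. Let $N_m$ be the direct sum of $M$ and $s$ copies of $U_{2,m}$. Then $m^{-s}W_{i+s}(N_m)\to W_i(M)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
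We have $m^{-s}W(N_m;t)=\bigl(t+(1+t^2)/m\bigr)^sW(M;t)$, which tends to $t^sW(M;t)$.
\end{proof}

\begin{thm}\label{dips}
There is a rank-$r$ matroid with a dip at $k$ if and only if
\[
k+2\le r\le2k-2.
\]
In this range, the ratio $\min(W_{k-1},W_{k+1})/W_k$ can be made arbitrarily large.
\end{thm}

\begin{proof}
Necessity is Corollary \ref{necessary}. Conversely, suppose that $k+2\le r\le 2k-2$, so that $k\ge4$, and let $C\ge1$. By Theorem \ref{six}, there is a rank-$6$ matroid $M$ with $\min(W_3,W_5)>CW_4$. Apply Lemma \ref{shift} with $s=k-4$. For large $m$, the matroid $N_m$ satisfies $\min(W_{k-1},W_{k+1})>CW_k$. Its rank is $6+2s=2k-2\ge r$. Truncating it to rank $r$ does not change these three numbers, because $k+1\le r-1$.
\end{proof}

For $r\ge6$, the index $k=r-2$ lies in the range of Theorem \ref{dips}. Together with Corollary \ref{necessary}, this gives the result in the title.

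\begin{cor}\label{rota}
Every matroid of rank $r$ has unimodal Whitney numbers if and only if $r\le5$.
\end{cor}

A \emph{peak} is a maximal run of equal terms that is larger than the terms next to it. Direct sums were used in \cite{DLLW} to produce many peaks. Applied to our example, they show that the largest possible number of peaks grows linearly with the rank.

\begin{cor}\label{peaks}
A matroid of rank $r$ has at most $r/4+1$ peaks. For every $s\ge1$, some matroid of rank $6s$ has at least $s+1$ peaks.
\end{cor}

\begin{proof}
By Theorem \ref{topheavy}, the last index of a peak lies between $r/2$ and $r$. The last indices of two different peaks differ by at least $2$. This gives the upper bound.

Let $J=\lfloor p^{1/4}\rfloor$. By Formula \ref{estimates}, the numbers $W_3$ and $W_5$ of $M(p,J)$ have order $p^{33/4}$, and its other Whitney numbers are $O(p^8)$. Consider the direct sum of $s$ copies of $M(p,J)$. For $0\le i\le s$, its Whitney number $W_{3s+2i}$ has order $p^{33s/4}$. All its other Whitney numbers are $O(p^{(33s-1)/4})$. So, for large $p$, each of these $s+1$ indices is a peak.
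\end{proof}

\section{Log-concavity}\label{Logconcavity}

A dip at $k$ violates \eqref{LC}, but dips occur only in the upper half of the lattice of flats. Failures of \eqref{LC} are not confined in this way.

\begin{thm}\label{mason}
Let $4\le k\le r-2$. Then the ratio $W_{k-1}W_{k+1}/W_k^2$ is unbounded on matroids of rank $r$.
\end{thm}

\begin{proof}
This time take $J=\lfloor p^{1/3}\rfloor$ and $M=M(p,J)$. By Formula \ref{estimates},
\[
W_i(M)\le512\,p^8\quad(0\le i\le4),\qquad W_3(M)\ge\frac{p^8}{4096},\qquad W_5(M)\ge\frac{p^{25/3}}{2000}.
\]
Let $M^+=M\oplus U_{r,r}$, so that $W(M^+;t)=(1+t)^rW(M;t)$. Then $W_4(M^+)\le2^{r+9}p^8$, while $W_3(M^+)\ge W_3(M)$ and $W_5(M^+)\ge W_5(M)$. Hence
\[
\frac{W_3(M^+)\,W_5(M^+)}{W_4(M^+)^2}\ge\varepsilon_r\,p^{1/3},
\]
where $\varepsilon_r>0$ depends only on $r$.

Now apply Lemma \ref{shift} to $M^+$ with $s=k-4$. For large $m$, the ratio $W_{k-1}W_{k+1}/W_k^2$ for $N_m$ exceeds $\varepsilon_rp^{1/3}/2$. The rank of $N_m$ is greater than $r$, and truncating to rank $r$ leaves this ratio unchanged. Letting $p\to\infty$ completes the proof.
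\end{proof}

Combining Theorem \ref{mason} with the positive results quoted in Section \ref{Conjectures} decides every index but one.

\begin{cor}\label{range}
Let $1\le k\le r-1$ and $k\ne3$. The inequality $W_k^2\ge W_{k-1}W_{k+1}$ holds for all matroids of rank $r$ if and only if $k\le2$ or $k=r-1$.
\end{cor}

\section{An inequality for lines, planes and solids?}\label{Three}

What remains of Mason's conjecture is the single inequality
\[
W_3^2\ge W_2W_4 .
\]
By truncation, it is enough to decide it in rank $5$. We have neither a proof nor a counterexample. Suppose that one imitates Section \ref{Six} in $\PG(4,p)$, with two copies of $G$ and a cubic scroll in place of $V$. One then compares about $p^6/J^2$ lines and $Jp^6$ solids with an upper bound of about $p^6$ planes. The powers of $p$ cancel, and no violation results.

Two other questions are left open. The examples in \cite{DLLW} are representable, whereas ours are obtained by relaxation. Is there a representable matroid of rank $6$ with a dip? Also, we have reduced the rank at the price of an enormous ground set. How few elements can a non-unimodal matroid of rank $6$ have?

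\section{Appendix: Two numerical examples}

\subsection{A dip}
Let $p$ be the Mersenne prime $2^{61}-1$ and let $J=2^{15}$. The matroid $M(p,J)$ has fewer than $2^{170}$ elements. Formula \ref{estimates} gives
\[
W_3\ge\frac{p^9}{2^{57}}>15\,p^8,\qquad W_4<2\,p^8,\qquad W_5\ge\frac{2^{15}}{1000}\,p^8>32\,p^8.
\]

\subsection{A failure of log-concavity}
For $J=1$, Formula \ref{estimates} gives
\[
\frac{W_3W_5}{W_4^2}>\frac{p}{16\,384\,000},\qquad n\le4p^3.
\]
So in rank $6$ the ratio can grow at least as fast as a constant times $n^{1/3}$. For $p=2^{31}-1$, it exceeds $131$.

\end{document}
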